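\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{mainresult}{Theorem}
\newtheorem{mainexample}[mainresult]{Example}
\newtheorem{maincorollary}[mainresult]{Corollary}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cV}{\mathcal V}
\newcommand{\td}{tree-decom\-posi\-tion}
\newcommand{\up}{{\uparrow}}
\newcommand{\strictup}{\mathring{\uparrow}}
\newcommand{\restate}[2]{\medskip\noindent\textbf{#1.} \emph{#2}\medskip}

\title{The limits of lean tree-decompositions of infinite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Albrechtsen, Jacobs, Knappe and Pitz found a planar, locally finite graph without a lean \td.
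We show that every graph with a half-grid minor contains such a graph that is moreover subcubic and one-ended, and none of whose \td s guarantees any fixed fraction $\alpha>1/2$ of the paths that leanness asks for. Both the half-grid and the constant $1/2$ are best possible.

We then prove that admitting a lean \td\ into finite parts is a complete analytic property, already for one-ended, locally finite graphs. Hence it has no characterisation by countable, Borel-definable obstructions.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Lean \td s}

A \td\ $(T,\cV)$ of a graph $G$ is \emph{lean} if its adhesion sets account for every lack of connectivity between its bags: whenever $s,t$ are nodes of $T$, possibly equal, and $Z_s\subseteq V_s$ and $Z_t\subseteq V_t$ have the same finite size $\ell$, there are $\ell$ disjoint $Z_s$--$Z_t$ paths in $G$, unless some edge $e$ of $sTt$ has an adhesion set $V_e$ of size less than~$\ell$.
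Thomas~\cite{Thomas} proved that finite graphs have lean \td s of optimal width, and K{\v r}{\'i}{\v z} and Thomas~\cite{KT} extended this to infinite graphs of bounded tree-width. Albrechtsen, Jacobs, Knappe and Pitz went beyond bounded width, and also showed that some hypothesis is needed.

\begin{theorem}[{\cite[Theorem~3]{Linked}}]\label{thm:halfgrid}
If a graph has no half-grid minor, then it has a lean \td\ into finite parts.
\end{theorem}

\begin{example}[{\cite[Example~1]{Counter}}]\label{ex:old}
Some connected, locally finite, planar graph has no lean \td.
\end{example}

Their graph has infinitely many ends, and they point out the gap that remains between the two results. One may also wonder how badly leanness can fail. For $0<\alpha\le1$, call a \td\ \emph{$\alpha$-lean} if it satisfies the definition above with `at least $\alpha\ell$ disjoint paths' in place of `$\ell$ disjoint paths'. A graph has \emph{finite tree-width} if it has a \td\ into finite parts.

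\begin{enumerate}[label=(\roman*)]
\item\label{q:class} Does Theorem~\ref{thm:halfgrid} extend to a larger class that is closed under subgraphs? Does it help to allow only one end, or only degrees at most three?
\item\label{q:alpha} For which $\alpha$ does every graph of finite tree-width have an $\alpha$-lean \td?
\end{enumerate}

Our strengthening of Example~\ref{ex:old} answers \ref{q:class} in the negative. Like Example~\ref{ex:old}, it excludes \td s with infinite parts too.

\begin{mainexample}\label{main:example}
Every graph with a half-grid minor has a connected, one-ended, planar, subcubic subgraph that has no $\alpha$-lean \td\ for any $\alpha>1/2$.
\end{mainexample}

Together with Theorem~\ref{thm:halfgrid}, this closes the gap.

\begin{maincorollary}\label{main:cor}
The following are equivalent for every graph $G$:
\begin{enumerate}[label=\rm(\alph*)]
\item $G$ has no half-grid minor;
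\item every minor of $G$ has a lean \td\ into finite parts;
\item every subgraph of $G$ has an $\alpha$-lean \td\ for some $\alpha>1/2$.
\end{enumerate}
\end{maincorollary}

The constant in Example~\ref{main:example} cannot be lowered, so the answer to \ref{q:alpha} is: precisely for $\alpha\le1/2$.

\begin{mainresult}\label{main:half}
Every graph of finite tree-width has a $\frac12$-lean \td\ into finite parts.
\end{mainresult}

\subsection{Characterising the graphs with lean \td s}

Corollary~\ref{main:cor} does not decide whether a given graph with a half-grid minor has a lean \td. The following problem is left open in \cite[\S1.1]{Counter}.

\begin{enumerate}[label=(\roman*),resume]
\item[(iii)] Which graphs have a lean \td\ into finite parts?
\end{enumerate}

Example~\ref{ex:old} rests on a sequence of ends which no \td\ distinguishes efficiently. Earlier examples of this phenomenon, for ends or tangles, are due to Carmesin~\cite{Carmesin}, to Carmesin, Hamann and Miraftab \cite[Example~7.4 of the arXiv version]{CHM}, and to Elbracht, Kneip and Teegen \cite[Example~4.9]{EKT}; see also Jacobs and Knappe~\cite{JK}. It is natural to hope for a duality theorem by which an obstruction of some such kind is always to blame. We show that there is none. View the graphs on $\N$ as points of the Cantor space $2^{[\N]^2}$.

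\begin{mainresult}\label{main:analytic}
The connected, locally finite, one-ended graphs on $\N$ that have a lean \td\ into finite parts form a complete analytic set.
\end{mainresult}

A complete analytic set is not co-analytic. So there is no Borel relation $R$ such that these graphs are exactly the graphs $G$ for which no $x\in\N^\N$ satisfies $R(G,x)$. Here $x$ may encode a subgraph, a minor, or a sequence of ends, tangles and separations. In this sense (iii) has no answer in terms of obstructions, and no answer by a Borel condition either. Theorem~\ref{main:analytic} concerns finite parts only; we do not know the complexity of the problem when infinite parts are allowed.

The proof uses very little of leanness. Call a set $X$ of vertices \emph{well-linked} in $G$ if any two $\ell$-subsets of $X$ are joined by $\ell$ disjoint paths in $G$, for all $\ell\in\N$. Leanness for $s=t$ says that all bags are well-linked. By \cite[Example~3]{Counter}, even this cannot always be achieved with finite parts; the graph used there contains an infinite clique. We obtain a locally finite one.

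\begin{mainexample}\label{main:bag}
There is a connected, locally finite, one-ended graph that has no \td\ whose bags are all finite and well-linked.
\end{mainexample}

\subsection{How this paper is organised}
Section~\ref{sec:prelim} collects notation and tools. Section~\ref{sec:example} contains Example~\ref{main:example} and Corollary~\ref{main:cor}, and Section~\ref{sec:half} contains Theorem~\ref{main:half}. Theorem~\ref{main:analytic} and Example~\ref{main:bag} are proved in Section~\ref{sec:analytic}. The last three sections are independent of each other.

\section{Preliminaries}\label{sec:prelim}

For standard terminology see \cite{Diestel}. The \emph{half-grid} is the square grid on $\Z\times\N$. We write $N(X)$ for the set of vertices outside $X$ with a neighbour in $X$, and $\overline X:=X\cup N(X)$. Two vertex sets \emph{touch} if they meet or are joined by an edge.

Let $(T,\cV)$ be a \td. The adhesion set $V_e=V_s\cap V_t$ of an edge $e=st$ separates the bags on the two sides of~$e$. By the Helly property of subtrees, any finitely many connected, pairwise touching vertex sets are met by a common bag. In particular, every finite clique lies in a bag.

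If $T$ is rooted, then $G\up e$ denotes the subgraph induced by the union of the bags above the edge $e$, and $G\strictup e:=G\up e-V_e$. Every vertex lies in $G\strictup e$ for only finitely many edges $e$ of any given ray of~$T$.

\begin{theorem}[{\cite[Theorem~1]{Linked}}]\label{thm:linked}
Every graph $G$ of finite tree-width has a rooted \td\ $(T,\cV)$ into finite parts such that
\begin{itemize}
\item for all nodes $s<t$ there are $\min\{|V_e|: e\in E(sTt)\}$ disjoint $V_s$--$V_t$ paths in $G$, and
\item for every edge $e$ of $T$, the graph $G\strictup e$ is connected and has neighbourhood $V_e$.
\end{itemize}
\end{theorem}

We also need two simple observations.

\begin{lemma}\label{lem:external}
If $Y$ and $Z$ are disjoint $\ell$-subsets of a finite well-linked set $X$, then there are $\ell$ disjoint $Y$--$Z$ paths with no inner vertex in~$X$.
\end{lemma}

\begin{proof}
Link $X\setminus Z$ to $X\setminus Y$. The vertices of $X\setminus(Y\cup Z)$ form trivial paths, and the remaining paths are as required.
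\end{proof}

\begin{lemma}\label{lem:rays}
If each of two $\ell$-sets $Y$ and $Z$ is the set of first vertices of $\ell$ disjoint rays, and all these rays lie in the same end, then there are $\ell$ disjoint $Y$--$Z$ paths.
\end{lemma}

\begin{proof}
A set of fewer than $\ell$ vertices misses one ray from each family, and so does not separate $Y$ from $Z$. Apply Menger's theorem.
\end{proof}

\section{Example~\ref{main:example} -- negative answer to question \ref{q:class}}\label{sec:example}

The aim of this section is the following.

\restate{Example~\ref{main:example}}{Every graph with a half-grid minor has a connected, one-ended, planar, subcubic subgraph that has no $\alpha$-lean \td\ for any $\alpha>1/2$.}

Our graph is a ladder with thick sides and thin rungs. The use of a chain of growing, highly connected pieces goes back to \cite[Example~4.9]{EKT}. As there and in \cite[Lemma~3.2]{Counter}, the proof exploits that only finitely many edges of a tree lie between two given nodes. Playing two chains against each other is what yields the constant~$1/2$.

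\begin{construction}\label{con:ladder}
For $n\ge1$ let $k_n:=2(n+1)^2$, and let $\Gamma_n$ and $\Gamma'_n$ be $k_n\times k_n$ grids with columns numbered $1,\dots,k_n$. For each of the $n^2$ numbers $i\in\{1,\dots,2n^2\}$ with $i\equiv n\pmod 2$, join the top vertex of column $i$ of $\Gamma_n$ to the bottom vertex of column $i$ of $\Gamma_{n+1}$. The path formed by this edge and these two columns is a \emph{right $n$-thread}. Join $\Gamma'_n$ to $\Gamma'_{n+1}$ in the same way, creating $n^2$ \emph{left $n$-threads}. Finally, join the bottom vertices of the first columns of $\Gamma_n$ and $\Gamma'_n$. Call the resulting graph~$H$.
\end{construction}

By the parity condition, all threads are pairwise disjoint. Stacking the $\Gamma_n$ to the right of a vertical line, and the $\Gamma'_n$ as their mirror images to its left, exhibits $H$ as a subgraph of the half-grid.

An \emph{inflation} of $H$ is obtained by replacing every vertex with a finite tree, and every edge with a single edge between the corresponding trees. All inflations of $H$ are connected and one-ended. We keep the names of grids, rows, columns and threads for the corresponding connected vertex sets of an inflation.

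\begin{lemma}\label{lem:ladder}
No inflation $G$ of $H$ has an $\alpha$-lean \td\ with $\alpha>1/2$.
\end{lemma}

\begin{proof}
Suppose that $(T,\cV)$ is one. A \emph{cross} of a grid is the union of a row and a column. The crosses of $\Gamma_n$ are connected and meet pairwise, so some bag $V_{t_n}$ meets them all. This bag meets every row or every column of $\Gamma_n$, so it has at least $k_n$ vertices in $\Gamma_n$. Choose nodes $t'_n$ for the grids $\Gamma'_n$ likewise.
\begin{equation}\label{eq:threads}
\parbox{0.85\textwidth}{If $e\in E(t_jTt_{j+1})$ and $|V_e|<k_j$, then $V_e$ meets every right $j$-thread.}
\end{equation}
Indeed, $V_e$ misses a row of $\Gamma_j$ and a row of $\Gamma_{j+1}$. Together with any right $j$-thread, these rows form a connected set that contains a cross of both grids, and hence meets both $V_{t_j}$ and $V_{t_{j+1}}$. So $V_e$ meets the thread. The analogue of \eqref{eq:threads} holds on the left.

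Put $\ell_n:=n^2+(n-1)^2\le k_n$. As $\alpha>1/2$, there is $n_0\ge2$ with $\alpha\ell_n>n^2+n$ for all $n\ge n_0$. Let $n\ge n_0$. Only $n^2+n$ edges leave $\Gamma_1\cup\dots\cup\Gamma_n$. Applying $\alpha$-leanness to $\ell_n$ vertices of $V_{t_n}\cap\Gamma_n$ and $\ell_n$ vertices of $V_{t_{n+1}}\cap\Gamma_{n+1}$, we therefore find an edge $e_n$ of $t_nTt_{n+1}$ with $|V_{e_n}|<\ell_n$. Let $T_n$ be the component of $T-e_n$ that contains~$t_n$.

We have $|V_{e_n}|<k_j$ for all $j\ge n-1$. By \eqref{eq:threads}, the set $V_{e_n}$ meets the $n^2$ right $n$-threads, so it meets fewer than $(n-1)^2$ other threads. By \eqref{eq:threads} again, $e_n$ separates neither $t_j$ from $t_{j+1}$ for $n\neq j\ge n-1$, nor $t'_j$ from $t'_{j+1}$ for $j\ge n-1$. For large $j$, the set $V_{e_n}$ misses the connected set $\Gamma_j\cup\Gamma'_j$, so $e_n$ does not separate $t_j$ from $t'_j$ either. Hence
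\[
t_{n-1},t_n\in T_n,\qquad t_j\notin T_n\ \text{ for } j>n,\qquad t'_j\notin T_n\ \text{ for } j\ge n-1 .
\]
Symmetrically, there are subtrees $T'_n$, each a side of an edge of $T$, with the same properties for the left and right exchanged.

If a side of one edge of a tree meets a side of another, and their complements meet too, then one of the two sides contains the other. Both $T_n$ and $T_{n+1}$ contain $t_n$ and miss $t_{n+2}$, and only $T_{n+1}$ contains $t_{n+1}$. So $T_n\subsetneq T_{n+1}$, and the edges $e_n$ are distinct. A node outside all $T_n$ would be separated from $t_{n_0}$ by all these edges, so the $T_n$ exhaust~$T$. So do the $T'_n$.

Thus, for large $n$, both $T_n$ and $T'_n$ contain $t_{n_0}$. Both miss $t_{n+1}$, so one of them contains the other. But $t_n\in T_n\setminus T'_n$ and $t'_n\in T'_n\setminus T_n$, a contradiction.
\end{proof}

\begin{proof}[Proof of Example~\ref{main:example}]
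The hexagonal half-grid $W$ is the subgraph of the half-grid formed by all edges $(x,y)(x+1,y)$ and the edges $(x,y)(x,y+1)$ with $x+y$ even. As $W$ is subcubic, every graph with a half-grid minor contains a subdivision of~$W$. Contracting all edges $(2x,y)(2x+1,y)$ turns $W$ into the half-grid, which contains~$H$. So every subdivision of $W$ contains an inflation of $H$, which is then planar and subcubic. Apply Lemma~\ref{lem:ladder}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{main:cor}]
Theorem~\ref{thm:halfgrid} gives (a)$\Rightarrow$(b), the implication (b)$\Rightarrow$(c) is trivial, and Example~\ref{main:example} gives (c)$\Rightarrow$(a).
\end{proof}

\section{Theorem~\ref{main:half} -- the answer to question \ref{q:alpha}}\label{sec:half}

We now prove the matching positive result.

\restate{Theorem~\ref{main:half}}{Every graph of finite tree-width has a $\frac12$-lean \td\ into finite parts.}

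Like the proof of Theorem~\ref{thm:halfgrid} in \cite[\S8]{Linked}, ours starts from Theorem~\ref{thm:linked}, coarsens the decomposition, and inserts lean \td s of the torsos. Let $G$ and $(T,\cV)$ be as in Theorem~\ref{thm:linked}. Call an edge $e$ of $T$ \emph{good} if every finite-order separation $(A,B)$ of $G\up e$ satisfies
\[
\min\{|V_e\cap A|,\,|V_e\cap B|\}\le|A\cap B| .
\]

\begin{lemma}\label{lem:good}
Every ray of $T$ contains a good edge.
\end{lemma}

\begin{proof}
Pass to a tail $R$ that leads away from the root, and choose $e\in E(R)$ with $|V_e|$ minimum. Let $(A,B)$ be a finite-order separation of $G\up e$. Choose an edge $f$ of $R$ above $e$ such that $G\strictup f$ misses $A\cap B$. This graph is connected, so we may assume that it lies in $B\setminus A$. Its neighbourhood is $V_f$, so all of $G\up f$ lies in~$B$.

There are $|V_e|$ disjoint paths from the bag at the lower end of $e$ to the bag at the upper end of~$f$. Each meets $V_e$ exactly once, runs in $G\up e$ from then on, and ends in~$B$. Those that pass through $V_e\cap A$ therefore meet $A\cap B$. So $|V_e\cap A|\le|A\cap B|$.
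\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:half}]
Delete the good edges from $T$. For each remaining component $C$, let $P_C:=\bigcup_{t\in C}V_t$, and obtain $H_C$ from $G[P_C]$ by making $V_e$ complete for every good edge $e$ incident with~$C$. Then $(C,(V_t)_{t\in C})$ is a \td\ of $H_C$ into finite parts, and $C$ is rayless by Lemma~\ref{lem:good}. So $H_C$ is rayless: a ray of $H_C$ would have a tail in exactly one branch at every node of $C$, and following these branches would give a ray in~$C$. By Theorem~\ref{thm:halfgrid}, $H_C$ has a lean \td\ into finite parts, with tree $T_C$ say.

If a good edge $e$ joins $C$ to $C'$, then $V_e=P_C\cap P_{C'}$ is a finite clique in both $H_C$ and $H_{C'}$. Join a node of $T_C$ and a node of $T_{C'}$ whose bags contain $V_e$ by an edge, which we call $e$ again. This yields a \td\ of $G$ into finite parts in which $e$ still has adhesion set~$V_e$.

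Suppose that it is not $\frac12$-lean. By Menger's theorem there are $\ell$-subsets $Z,Z'$ of the bags at two nodes $x,x'$, such that all adhesion sets between $x$ and $x'$ have size at least $\ell$, and a separation $(A,B)$ of $G$ of order $k<\ell/2$ with $Z\subseteq A$ and $Z'\subseteq B$. Put $X:=A\cap B$.

Let $e$ be a good edge. If $|V_e\cap B|\le|X\cap V(G\up e)|$, assign $e$ to $A$ and put $M_e:=V_e\setminus A$. Otherwise $|V_e\cap A|\le|X\cap V(G\up e)|$, since $e$ is good; then assign $e$ to $B$ and put $M_e:=V_e\setminus B$. In both cases, subtracting $|X\cap V_e|$ gives
\begin{equation}\label{eq:M}
|M_e|\le|X\cap V(G\strictup e)|\le k .
\end{equation}
For each component $C$, let $A_C$ be the union of $A\cap P_C$ and all $V_e$ with $e$ incident with $C$ and assigned to~$A$. Define $B_C$ likewise. Then $(A_C,B_C)$ is a separation of $H_C$, and its separator lies in the union of $X\cap P_C$ and the sets $M_e$ with $e$ incident with~$C$. For the edges $e$ leading upwards from $C$, the graphs $G\strictup e$ are disjoint from each other and from $P_C$. So by \eqref{eq:M}, their sets $M_e$ and $X\cap P_C$ have at most $k$ vertices in total. At most one edge leads downwards from $C$, and it contributes at most $k$ more. Hence $(A_C,B_C)$ has order at most $2k<\ell$.

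Let the path from $x$ to $x'$ run through $T_{C_0},\dots,T_{C_q}$, using the good edges $e_1,\dots,e_q$. Put $Z_0:=Z$ and $Z_{q+1}:=Z'$, and choose $\ell$-sets $Z_i\subseteq V_{e_i}$ for $1\le i\le q$. By leanness, $H_{C_i}$ contains $\ell$ disjoint $Z_i$--$Z_{i+1}$ paths. So if $Z_i\subseteq A_{C_i}$, then $Z_{i+1}\not\subseteq B_{C_i}$. For $i<q$ this means that $e_{i+1}$ is assigned to $A$, so $Z_{i+1}\subseteq A_{C_{i+1}}$. Starting from $Z_0\subseteq A_{C_0}$, we conclude that $Z'\not\subseteq B_{C_q}$, contrary to $Z'\subseteq B\cap P_{C_q}$.
\end{proof}

\section{Theorem~\ref{main:analytic} and Example~\ref{main:bag} -- no characterisation for question (iii)}\label{sec:analytic}

Our remaining goal is this.

\restate{Theorem~\ref{main:analytic}}{The connected, locally finite, one-ended graphs on $\N$ that have a lean \td\ into finite parts form a complete analytic set.}

A \emph{tree on $\N$} is a non-empty set $S$ of finite sequences of natural numbers that is closed under initial segments. We write $\sigma\preceq\tau$ if $\sigma$ is an initial segment of $\tau$, and $|\sigma|$ for the length of~$\sigma$. An \emph{infinite branch} of $S$ is an infinite sequence all of whose finite initial segments lie in~$S$. The trees on $\N$ with an infinite branch form a complete analytic set \cite[Theorem~27.1]{Kechris}. We construct graphs $G_S$ with the following property.

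\begin{theorem}\label{thm:reduction}
The following are equivalent for every tree $S$ on $\N$:
\begin{enumerate}[label=\rm(\alph*)]
\item $S$ has an infinite branch;
\item $G_S$ has a lean \td\ into finite parts;
\item $G_S$ has a \td\ whose bags are all finite and well-linked.
\end{enumerate}
\end{theorem}

\begin{construction}\label{con:GS}
We first define a set of weighted \emph{events}. These are
\begin{itemize}
\item the \emph{clocks} $c_n$ for $n\ge1$, of weight $w(c_n):=n$, and
\item the \emph{tokens} $(n,\sigma,j)$ for $n\ge1$, $\sigma\in S$ and $0\le j\le|\sigma|$, of weight~$1$.
\end{itemize}
Write $x_n:=(n,\emptyset,0)$. Order the tokens by $(n,\sigma,j)\le(n,\tau,k)$ if $\sigma\prec\tau$, or $\sigma=\tau$ and $j\le k$; tokens with different $n$ are incomparable. The \emph{deadline} of $(n,\sigma,j)$ is
\[
d(n,\sigma):=n+3+\sum_{i<|\sigma|}(\sigma_i+1)\ \ge\ n+3+|\sigma| .
\]
Deadlines increase when $\sigma$ is extended, and only finitely many tokens have any given deadline. Every event $g$ has an infinite set $K(g)\ni g$ of \emph{keys}:
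\begin{align*}
K(c_n)&:=\{c_n,c_{n+2},c_{n+4},\dots\}\cup\{x_n\},\\
K(n,\sigma,j)&:=\{\text{tokens}\ge(n,\sigma,j)\}\cup\{c_m: m\ge d(n,\sigma)\}.
\end{align*}
Each event is a key of only finitely many events.

Fix, once and for all, an enumeration of the events for the tree of all finite sequences. It induces an enumeration $g_1,g_2,\dots$ of the events for~$S$. Let $W_i:=w(g_1)+\dots+w(g_i)$. Put $b(g_i):=2W_i+2$ if $g_i$ is a clock, $b(n,\sigma,0):=|\sigma|+2$, and $b(g):=1$ for all other tokens~$g$. Thus $b(g)\ge w(g)$ for all events.

The graph $G_S$ consists of three kinds of pieces.
\begin{itemize}
\item The \emph{trunk} is made of cliques $U_i:=\{i\}\times\{1,\dots,W_{i+1}+2\}$ for $i\ge0$, with every vertex $(i,p)$ joined to $(i+1,p)$. For each $p$, the vertices $(i,p)$ form a \emph{trunk ray}.
\item Every event $g_i$ is represented by a clique on $w(g_i)$ vertices, also denoted by $g_i$, which is joined completely to $U_i\cup U_{i+1}$.
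\item Every event $g$ has a \emph{bundle} of $b(g)$ disjoint rays. List the keys of $g$, with $g$ first and the others in the order of our enumeration. The $j$th vertex of each ray in the bundle is joined to all vertices of the $j$th key.
\end{itemize}
\end{construction}

The graph $G_S$ is connected and locally finite. It is one-ended, because after deleting a finite set, the component containing almost all of the trunk contains almost all events, almost all bundle rays, and a tail of each of the others. The vertices of an event are \emph{twins}: they are adjacent and have the same neighbours otherwise.

To see the idea, think of a decomposition as sweeping through $G_S$. The trunk can be swept arbitrarily far ahead, and the events it passes can wait in the current bag. When the clock $c_m$ starts to leave the bag, however, well-linkedness demands $m$ disjoint paths from $c_m$ into every large bundle that has been reached, and these must pass through keys already swept. The bundles of the clocks then force the sweep to take the clocks in order, and to take $x_n$ long before its deadline. From then on, the bundles of the tokens force it to take ever longer sequences from $S$, each extending the last.

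\subsection{From a branch to a lean \td}

\begin{lemma}\label{lem:schedule}
If $S$ has an infinite branch, then the events can be listed in a sequence such that
\begin{enumerate}[label=\rm(\arabic*)]
\item every event precedes its other keys, and
\item if $b(g)>1$ and $g$ comes no later than $c_m$, then the keys of $g$ that come no later than $c_m$ have total weight at least~$m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\beta$ be an infinite branch. Let $Y_m$ consist of the tokens with deadline at most $m$, and the tokens $(n,\sigma,j)$ with $n<m$, $\sigma\prec\beta$ and $|\sigma|<m$. These sets are finite and down-closed, they increase with $m$, and they exhaust the tokens. For $m=1,2,\dots$ in turn, list the tokens of $Y_m$ not yet listed, in an order compatible with $\le$, and then $c_m$. As $x_n\in Y_m$ if and only if $m>n$, property (1) holds.

For (2), first let $g=c_n$ with $n\le m$. If $n\equiv m\pmod2$, then $c_m$ is a key of~$g$. If not, then $c_{m-1}$ and $x_n\in Y_m$ are. Now let $g=(n,\sigma,0)\in Y_m$. If $d(n,\sigma)\le m$, then $c_m$ is a key of~$g$. If not, then $n<m$, and $\sigma$ is an initial segment of the sequence $\tau\prec\beta$ of length $m-1$. The $m$ tokens $(n,\tau,j)$ then lie in $Y_m$ and are keys of~$g$.
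\end{proof}

\begin{lemma}\label{lem:yes}
If $S$ has an infinite branch, then $G_S$ has a lean \td\ into finite parts whose tree is a ray.
\end{lemma}

\begin{proof}
We grow a finite vertex set $I$, starting from $\emptyset$. For each event $g$, in the order given by Lemma~\ref{lem:schedule}, we do the following.
\begin{enumerate}[label=\arabic*.]
\item For every event $g'\ne g$ with $g\in K(g')$, and every ray in the bundle of $g'$, add the missing vertices of this ray one at a time, in their order, until its neighbour of $g$ lies in~$I$.
\item Choose $h$ larger than all previous values of $h$, and larger than the index $i$ of every event $g_i$ that equals $g$, lies in $I$, or has a neighbour in $I$ on a bundle ray. Add trunk vertices one at a time, in lexicographic order, until $I$ contains $U_0\cup\dots\cup U_h$.
\item Add the clique $g$ in a single step.
\end{enumerate}
Let $D_k$ be the set added in the $k$th step, $I_k:=D_1\cup\dots\cup D_k$ and $N_k:=N(I_k)$. The $I_k$ exhaust $G_S$. By Lemma~\ref{lem:schedule}\,(1), the events $g'$ in 1.\ have been added before. So induction on $k$ shows that $D_{k+1}\subseteq N_k$, that $I_k$ is connected, and that the following hold. The set $I_k$ meets every trunk ray and every bundle ray in an initial segment, and $N_k$ contains at most the next vertex of that ray. The bundle of an event not yet added misses $\overline{I_k}$.

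The bags $V_k:=D_k\cup N_k$ form a decomposition of $G_S$ along a ray, with adhesion sets $V_k\cap V_{k+1}=N_k$. We show that it has the following two properties.
\begin{enumerate}[label=(L\arabic*)]
\item\label{L1} There are disjoint rays avoiding $I_k$, one starting at each vertex of $N_k$.
\item\label{L2} For all $Y\subseteq D_k$ and $Z\subseteq N_k$ with $|Y|=|Z|$, there are $|Z|$ disjoint $Y$--$Z$ paths whose inner vertices lie in $I_k\setminus D_k$.
\end{enumerate}
For \ref{L1}, a vertex on a trunk ray or bundle ray follows that ray. The vertices of an event $g$ not yet added use distinct rays of its own bundle, which is possible as $b(g)\ge w(g)$.

If $|D_k|=1$, then \ref{L2} holds because $I_k$ is connected. So let $D_k=c_m$, and let $h$ be as just chosen in 2. Then $I_k$ meets the trunk in $U_0\cup\dots\cup U_h$, the events in $I_k$ have index less than $h$, and those meeting $N_k$ have index at most~$h$. Number the vertices of $g_1,g_2,\dots$ consecutively by $1,2,\dots$. If $v\in g_i$ has number $p$ and $i<h$, let $Q_v$ be the path $v,(i,p),(i+1,p),\dots,(h,p)$. These paths are disjoint.

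We claim that $G_S[I_k\cup Z]$ contains $|Z|$ disjoint paths from $Z$ to $U_{h-1}\cup U_h$. The vertices of $Z$ in $U_{h+1}\cup g_h$ can be matched into $U_h$, since $g_h$ is complete to $U_h$ and $|U_h|\ge m\ge|Z|$. Every other event vertex $v\in Z$ follows $Q_v$ up to $U_{h-1}$. Each remaining $z\in Z$ lies in the bundle of an event $g\subseteq I_k$. Choose distinct vertices $\varphi(z)\in I_k$, each in a key of the respective~$g$. To do so, let $\varphi(z)$ be the token $g$ itself if $b(g)=1$, and then choose the others greedily; by Lemma~\ref{lem:schedule}\,(2) each has at least $m\ge|Z|$ candidates. The neighbour of $\varphi(z)$ on the ray of $z$ is $z$ or precedes it. So we can walk from $z$ back along its ray, step to $\varphi(z)$, and follow $Q_{\varphi(z)}$ up to $U_{h-1}$. This proves the claim.

Any set of fewer than $|Z|$ vertices misses one of these paths, and one of the $m$ paths $Q_v$ with $v\in c_m$. The latter meets both cliques $U_{h-1}$ and $U_h$, so the two paths touch. By Menger's theorem, $G_S[I_k\cup Z]$ contains $|Z|$ disjoint $c_m$--$Z$ paths. As the vertices of $c_m$ are twins, we may let them start in~$Y$. This proves \ref{L2}.

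It remains to deduce leanness. Every $X\subseteq V_k$ with $|X|\le|N_k|$ is the set of first vertices of disjoint rays: link $X\cap D_k$ to equally many vertices of $N_k\setminus X$ by \ref{L2}, and continue by \ref{L1}. Moreover $|N_k|\le|N_{k+1}|$, since every ray from \ref{L1} meets $N_{k+1}$. So if $s<t$ and $|N_s|\ge\ell$, then Lemma~\ref{lem:rays} links any $\ell$-subset of $V_s$ to any $\ell$-subset of $V_t$.

Finally, let $Z_1,Z_2\subseteq V_k$ have equal size. Their common vertices form trivial paths. Put $Y_1:=Z_1\setminus Z_2$ and $Y_2:=Z_2\setminus Z_1$, where $|Y_1\cap D_k|\ge|Y_2\cap D_k|$ without loss of generality. Match $Y_2\cap D_k$ into $Y_1\cap D_k$ by edges, and link the rest of $Y_1\cap D_k$ to vertices of $Y_2\setminus D_k$ by \ref{L2}. Two subsets of $N_k$ of equal size remain. Their rays from \ref{L1} avoid all the paths chosen so far, so we can link them by Lemma~\ref{lem:rays} after deleting those paths.
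\end{proof}

\subsection{From well-linked bags to a branch}

Throughout this subsection, $(T,\cV)$ is a \td\ of $G_S$ whose bags are finite and well-linked. As $G_S$ is connected, locally finite and one-ended, deleting a finite set leaves a cofinite component. So every edge of $T$ induces a separation with exactly one infinite side. Orient the edge towards that side. Then every node $t$ has exactly one outgoing edge; let $X_t$ be its adhesion set. Write $s\le t$ if there is a directed path from $s$ to $t$. Any two nodes have a common upper bound, and $A_t:=\bigcup_{s\le t}V_s$ is finite.

The next lemma adapts the argument of \cite[Lemmas~3.4 and~3.5]{Counter}.

\begin{lemma}\label{lem:top}
For every vertex $v$ there is a largest node whose bag contains~$v$.
\end{lemma}

\begin{proof}
If not, then $v$ lies in all bags along a directed ray $t_1t_2\dots$. The sets $A_{t_j}$ exhaust $G_S$, so some $A_{t_k}$ contains $N(v)$. If $V_{t_{j+1}}\subseteq V_{t_j}$ for all $j\ge k$, then the infinite component of $G_S-V_{t_k}$ misses $X_{t_j}$, and hence $A_{t_j}$, for all $j\ge k$, which is impossible. So there are $j\ge k$ and $u\in V_{t_{j+1}}\setminus V_{t_j}$. Note that $u\notin A_{t_j}$. By Lemma~\ref{lem:external}, there is a $v$--$u$ path with no inner vertex in $V_{t_{j+1}}\supseteq X_{t_j}$. But its second vertex lies in $A_{t_j}$, and it can leave $A_{t_j}$ only through $X_{t_j}$.
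\end{proof}

Call this node the \emph{top} of~$v$. Adjacent vertices have comparable tops, and $A_t\setminus X_t$ is the set of vertices with top at most~$t$. For a clock $c$, choose $v\in c$ with least top, and call this top~$t_c$. Since $c$ lies in some bag, we have $c\subseteq V_{t_c}$. Let $I_c\subseteq A_{t_c}\setminus X_{t_c}$ be the vertex set of the component of $G_S-X_{t_c}$ containing~$v$. Then $I_c$ is finite and $N(I_c)\subseteq V_{t_c}$. Moreover:
\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} If $I_c$ and $I_{c'}$ touch, then one of them contains the other.
\item\label{S2} If $c'$ meets $I_c$, then $I_{c'}\subseteq I_c$, and equality implies $t_{c'}=t_c$.
\end{enumerate}
Indeed, if the two sets touch, then $t_c$ and $t_{c'}$ are comparable, say $t_{c'}\le t_c$. The connected set $I_{c'}$ then misses $X_{t_c}$, and so lies in $I_c$. If $c'$ meets $I_c$, then the sets touch and $t_{c'}\le t_c$, so $I_{c'}\subseteq I_c$. In the case of equality we get $t_c\le t_{c'}$ by symmetry.

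We call the sets $I_c$ \emph{states}. A clock $c$ is \emph{new} in a state $I$ if $I_c=I$. By \ref{S2}, a single bag contains $N(I)$ and all clocks that are new in~$I$. Let $\nu(I)$ be the total weight of these clocks. For an event $g$, let $\kappa_I(g)$ be the total weight of the keys of $g$ that meet~$I$. Since the vertices of an event are twins, an event that meets $I$ has all its neighbours in~$\overline I$.

\begin{lemma}\label{lem:count}
Let $I$ be a state and $g$ an event with $\kappa_I(g)>0$. Let $Y$ be a set of at most $b(g)$ vertices, each of which lies in a new clock of $I$ or is a trunk vertex in $N(I)$. Then there are at least $|Y|-\kappa_I(g)$ disjoint paths from trunk vertices in $Y$ to the bundle of $g$ that have no inner vertex in~$\overline I$. In particular,
\begin{equation}\label{eq:check}
\kappa_I(g)\ge\min\{b(g),\nu(I)\}.
\end{equation}
\end{lemma}

\begin{proof}
Some key of $g$ meets $I$, so every ray in the bundle of $g$ meets $\overline I$. As $I$ is finite, each of them meets $N(I)$. So we can choose a set $Z\subseteq N(I)$ of $|Y|$ vertices in this bundle. By Lemma~\ref{lem:external} there are $|Y|$ disjoint $Y$--$Z$ paths with no inner vertex in $N(I)$. Each has all its inner vertices in $I$, or none in~$\overline I$. Those starting in a new clock are of the first kind.

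A path of the first kind enters the bundle from a vertex of a key of~$g$. This vertex is an inner vertex of the path or lies in a new clock, so in either case the key meets~$I$. Hence at most $\kappa_I(g)$ paths are of the first kind, and the others are as required. For \eqref{eq:check}, choose $Y$ inside the new clocks.
\end{proof}

\begin{lemma}\label{lem:chain}
The states form a chain under inclusion.
\end{lemma}

\begin{proof}
We show that $U_0\cup U_1\subseteq\overline I$ for every state~$I$. This suffices: the vertex $(0,1)$ and all its neighbours lie in $U_0\cup U_1$, so every state then meets $U_0\cup U_1$, any two states touch, and \ref{S1} applies.

Suppose that $I$ is a minimal counterexample. By \ref{S2}, every clock that meets $I$ is new in~$I$. Let $c_m=g_i$ be such a clock with $m$ maximum. Then $\kappa_I(c_m)\le m+1$ and $U_i\cup U_{i+1}\subseteq\overline I$. Let $a\le i$ be least with $U_a\cup\dots\cup U_{i+1}\subseteq\overline I$, and note that $a\ge1$.

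For every $(a-1,p)\in U_{a-1}$, one of the vertices $(a-1,p)$ and $(a,p)$ lies in $N(I)$. Indeed, the clique $U_{a-1}$ is not contained in $\overline I$, so it misses $I$, while $(a,p)\in\overline I$. This gives a set $Y'\subseteq N(I)$ of $W_a+2$ vertices of $U_{a-1}\cup U_a$. The set $Y:=c_m\cup Y'$ has size $m+W_a+2\le2W_i+2=b(c_m)$. So by Lemma~\ref{lem:count} there are $W_a+1$ disjoint paths from $Y'$ to the bundle of $c_m$ with no inner vertex in~$\overline I$. They avoid $U_{a+1}\subseteq\overline I$, so each must leave $U_0\cup\dots\cup U_a$ through $g_1\cup\dots\cup g_a$. But this set has only $W_a$ vertices.
\end{proof}

\begin{lemma}\label{lem:no}
The tree $S$ has an infinite branch.
\end{lemma}

\begin{proof}
The states are finite and every clock meets one of them, so by Lemma~\ref{lem:chain} they form a sequence $J_1\subsetneq J_2\subsetneq\cdots$. By \ref{S2}, a clock is new precisely in the first state that it meets. Let $\mu_k$ be the largest $m$ such that $c_m$ meets $J_k$, and choose $k_0$ so that $c_1$ and $c_2$ meet $J_{k_0}$.

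Suppose that $k>k_0$ and $m:=\mu_k>\mu_{k-1}$, so that $c_m$ is new in $J_k$. Let $q$ be largest such that $q\not\equiv m\pmod2$ and $c_q$ meets $J_k$. The only keys of $c_q$ that can meet $J_k$ are $c_q$ and $x_q$, and $b(c_q)>q+1$. So \eqref{eq:check} yields
\[
q+1\le m\le\nu(J_k)\le\kappa_{J_k}(c_q)\le q+1 .
\]
Equality holds throughout. Hence $x_{m-1}\in J_k$, and $c_m$ is the only new clock of $J_k$. In particular, $c_{m-1}$ meets $J_{k-1}$, so $\mu_{k-1}=m-1$.

Thus, from $n:=\mu_{k_0}$ onwards, the numbers $\mu_k$ increase in steps of at most one. We obtain states $I^{n+1}\subseteq I^{n+2}\subseteq\cdots$ such that $x_n\in I^{n+1}$ and, for all $m>n$, we have $\nu(I^m)=m$ and no clock of weight greater than $m$ meets $I^m$.

Let $\sigma^n$ be the empty sequence. For $m>n$ we find $\sigma^m\succeq\sigma^{m-1}$ in $S$ such that $|\sigma^m|\ge m-1$ and some token $(n,\sigma^m,j)$ lies in $I^m$. Given $\sigma^{m-1}$, some token $(n,\sigma^{m-1},j)$ lies in $I^m$; for $m=n+1$ this is $x_n$. Moreover, $d(n,\sigma^{m-1})>m$: for $m=n+1$ this deadline is $n+3$, and otherwise $|\sigma^{m-1}|\ge m-2$. Let $\sigma^m\succeq\sigma^{m-1}$ be longest such that some token $(n,\sigma^m,j)$ lies in $I^m$, and put $g:=(n,\sigma^m,0)$. As $d(n,\sigma^m)>m$, no clock that is a key of $g$ meets $I^m$. By the choice of $\sigma^m$, therefore,
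\[
0<\kappa_{I^m}(g)\le|\sigma^m|+1<b(g).
\]
Now \eqref{eq:check} gives $|\sigma^m|+1\ge\nu(I^m)=m$, as desired. The union of the $\sigma^m$ is an infinite branch of~$S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Lemma~\ref{lem:yes} gives (a)$\Rightarrow$(b), the definition of `lean' gives (b)$\Rightarrow$(c), and Lemma~\ref{lem:no} gives (c)$\Rightarrow$(a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:analytic}]
Being connected, locally finite and one-ended is a Borel property. If a graph on $\N$ has a lean \td\ into finite parts, then it has one with a countable tree: choose a bag for every vertex and every edge, and keep the subtree spanned by the chosen nodes. Such a decomposition is coded by an element of $\N^\N$, and being the code of a lean \td\ of $G$ into finite parts is a Borel condition on $G$ and the code. So our set is analytic.

Name the vertices of $G_S$ by their coordinates in Construction~\ref{con:GS}, and number them by $\N$ following a fixed list of all possible names. Whether a name occurs in $G_S$, and whether two named vertices are adjacent, is determined by finitely many queries `$\sigma\in S$?'. So the map $S\mapsto G_S$ is continuous. By Theorem~\ref{thm:reduction}, it reduces the set of trees with an infinite branch to our set.
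\end{proof}

\begin{proof}[Proof of Example~\ref{main:bag}]
Apply Theorem~\ref{thm:reduction} to the tree $S=\{\emptyset\}$.
\end{proof}

\end{document}
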